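\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,bm,hyperref}
\numberwithin{equation}{section}

\newcommand{\clb}{\mathcal{B}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\z}{\bm{z}}
\newcommand{\w}{\bm{w}}
\newcommand{\sfw}{\mathsf{w}}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{\sc Remark}
\newtheorem{Example}[Theorem]{\sc Example}

\begin{document}

\title[CNP de Branges--Rovnyak spaces by division with remainder]{Complete Nevanlinna--Pick de Branges--Rovnyak spaces: a proof by division with remainder}
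\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahmed, Das and Panja determined which de Branges--Rovnyak spaces of a kernel $K$ are complete Nevanlinna--Pick spaces when $1-1/K$ is a difference of two kernels. We give a short proof of their theorem in its full generality. The operator-valued function in their criterion is obtained as the remainder in a division, and one equation yields both its interpolation property and its norm bound. The proof does not use Leech's theorem, the Ball--Trent--Vinnikov theorem or the realization formula. We also derive their results for the Hardy space of the polydisc and for weighted Bergman spaces directly from Schwarz's lemma.
\end{abstract}

\maketitle

\section{Introduction}

A function $K:\Omega\times\Omega\to\C$ on a non-empty set $\Omega$ is a \emph{kernel}, written $K\succeq0$, if all the finite matrices $[K(x_i,x_j)]$ are positive semi-definite. We write $\clh(K)$ for its reproducing kernel Hilbert space and $\|\cdot\|_K$ for the norm there (see \cite{PR}). The kernel is \emph{normalized} at $\sfw\in\Omega$ if $K(\cdot,\sfw)\equiv1$. A function $\varphi$ belongs to the set $\clm_1(\clh(K))$ of contractive multipliers exactly when
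\[
K^\varphi(x,y)=\big(1-\varphi(x)\overline{\varphi(y)}\big)K(x,y)
\]
is a kernel, and $\clh(K^\varphi)$ is then the \emph{de Branges--Rovnyak space} of $\varphi$. For Hilbert spaces $\clg$ and $\clf$, the symbol $H_1^\infty(\D,\clb(\clg,\clf))$ stands for the holomorphic functions on the unit disc $\D$ whose values are contractions from $\clg$ to $\clf$. In the scalar case we write $H_1^\infty(\D)$. The unit circle is $\T$.

One calls $K$ a \emph{complete Nevanlinna--Pick} (CNP) kernel, and $\clh(K)$ a CNP space, if the following holds. Whenever finitely many points $x_i$ and matrices $W_i$ of a common size make $[(I-W_iW_j^*)K(x_i,x_j)]$ positive semi-definite, some contractive matrix-valued multiplier sends each $x_i$ to $W_i$. The notion goes back to Pick's theorem \cite{Pick} for the first of the Szeg\H{o} kernels
\[
\cls_n(\z,\w)=\prod_{i=1}^n\frac1{1-z_i\overline{w_i}}\qquad(\z,\w\in\D^n).
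\]
As in the earlier work on our problem, the definition enters through the following criterion; see \cite{McC,Quiggin,AM00,AM}.

\begin{Theorem}[McCullough--Quiggin, Agler--McCarthy]\label{MQ}
A non-vanishing kernel $K$ which is normalized at a point is CNP precisely when $1-1/K\succeq0$.
\end{Theorem}

Chu \cite{Chu} found the CNP spaces among the classical de Branges--Rovnyak spaces. For non-constant $\varphi\in H^\infty_1(\D)$ with $\varphi(0)=0$, the kernel $\cls_1^\varphi$ is CNP if and only if $\varphi(z)=z\psi(\varphi(z))$ for some $\psi\in H_1^\infty(\D)$. Sautel \cite{Sautel} treated the Drury--Arveson space, and Luo and Zhu \cite{LZ} treated weighted Bergman spaces. Ahmed, Das and Panja then proved a general theorem \cite[Theorem 1.3]{ADP}, which is the subject of this note.

\begin{Theorem}[Ahmed--Das--Panja]\label{main}
Let $\cle,\clf$ be Hilbert spaces, and let $f:\Omega\to\clb(\cle,\C)$ and $g:\Omega\to\clb(\clf,\C)$ be functions. Assume that $K$ is a non-vanishing kernel on $\Omega$, normalized at $\sfw$, with
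\[
1-\frac1{K(x,y)}=g(x)g(y)^*-f(x)f(y)^*\qquad(x,y\in\Omega).
\]
For $\varphi:\Omega\to\D$ in $\clm_1(\clh(K))$ with $\varphi(\sfw)=0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\clh(K^\varphi)$ is a CNP space.
\item[(ii)] Some $\Psi=\begin{bmatrix}\psi_1&\psi_2\end{bmatrix}\in H_1^\infty(\D,\clb(\cle\oplus\C,\clf))$ satisfies
\[
f(x)=g(x)\psi_1(\varphi(x))\quad\text{and}\quad\varphi(x)=g(x)\psi_2(\varphi(x))\qquad(x\in\Omega).
\]
\end{enumerate}
\end{Theorem}

The set $\Omega$ and the spaces $\cle,\clf$ are arbitrary. The statement in \cite{ADP} also asks that $g$ be non-zero and $\varphi$ non-constant; we need neither assumption.

The substance of the theorem is the construction of $\Psi$, and we know of two earlier proofs. The original one takes $\Psi$ from two substantial results: the version of Leech's theorem \cite{Leech} for CNP kernels, and the description of multipliers by Ball, Trent and Vinnikov \cite{BTV}. The closest work to ours is that of Sau \cite[Section 2]{Sau}, who recovers the theorem, within a more general one, by the lurking isometry method. He factors $1-1/K^\varphi$ through a vector-valued function, defines an isometry between two spans, and extends it to a contraction. He then writes the contraction as a block matrix, eliminates the vector-valued function from the resulting pair of equations, and quotes the realization formula for the bound $\|\Psi\|_\infty\le1$.

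Our proof starts from the same kernel identity as Sau's, but works in the space of functions which that identity defines. There every function can be divided by $\varphi$ with a remainder, and a geometric series converts this into division by $\varphi-z$. With $h=\begin{bmatrix}f&\varphi\end{bmatrix}$ and $e\in\cle\oplus\C$, the outcome is
\[
he=g\,\Psi(z)e+(\varphi-z)\cdot(\text{quotient}).
\]
Putting $z=\varphi(x)$ gives the interpolation conditions, and taking norms in the same division gives $\|\Psi(z)\|\le1$. Thus the extension, the block matrix, the elimination and the appeal to the realization formula all drop out. The only tool in the construction is Aronszajn's description of the space of a sum of kernels \cite{Aron}, whose short proof we include.

The ingredients are classical. Our quotient map is modelled on the difference quotient operator of de Branges and Rovnyak \cite{dBR}, and reproducing kernel spaces have long been used to prove theorems of Leech type; see, for example, \cite{ACDR}. The function $\Psi$ is not a new solution either, since the lurking isometry leads to it when extended by zero. What we offer is a shorter way to construct it and to verify its properties.

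The other principal results of \cite{ADP} concern products of CNP kernels. On the polydisc they read as follows.

\begin{Theorem}[Ahmed--Das--Panja]\label{poly}
Let $n\ge2$ and let $\varphi:\D^n\to\D$ be holomorphic. Then $\clh(\cls_n^\varphi)$ is a CNP space if and only if $n=2$ and $\varphi(\z)=m(z_i)$ for an automorphism $m$ of $\D$ and some $i\in\{1,2\}$.
\end{Theorem}

In \cite{ADP} these results come from a case analysis of the equations in (ii), with separate arguments for two factors, three factors, more factors, and Bergman-type kernels. We deduce all of them from one inequality, which does not depend on Theorem~\ref{main}. The idea of applying Schwarz's lemma to the diagonal of a CNP kernel is not ours. As we recall it, the published version of \cite{LZ} rules out the Bergman weights $\alpha>0$ by such an argument, credited to M.~Hartz. According to \cite{Sau}, Bergman kernels of the polydisc are treated in \cite{STY}. We claim no priority for any of the classifications below.

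Section~\ref{back} records two standard facts. Section~\ref{char} proves Theorem~\ref{main}, and Section~\ref{apps} deals with tensor products and Schur products.

\section{Background materials}\label{back}

For $a:\Omega\to\clb(\clg,\C)$ and $e\in\clg$, we write $ae$ for the scalar function $x\mapsto a(x)e$, and we regard $a(x)^*$ as a vector in $\clg$. We use Aronszajn's theorem in the following form.

\begin{Lemma}[Aronszajn]\label{sum}
Let $L$ be a kernel on $\Omega$, let $a:\Omega\to\clb(\clg,\C)$ and $b:\Omega\to\C$ be functions, and put
\[
R(x,y)=a(x)a(y)^*+b(x)L(x,y)\overline{b(y)}.
\]
Then $R$ is a kernel, and there is an isometry $J:\clh(R)\to\clg\oplus\clh(L)$ with $J^*(e,q)=ae+bq$.
\end{Lemma}

\begin{proof}
The vectors $v_x=\big(a(x)^*,\overline{b(x)}L(\cdot,x)\big)$ satisfy $\langle v_y,v_x\rangle=R(x,y)$. Hence $R\succeq0$, and $JR(\cdot,x)=v_x$ defines an isometry on $\clh(R)$. The value of $J^*(e,q)$ at $x$ is $\langle(e,q),v_x\rangle=a(x)e+b(x)q(x)$.
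\end{proof}

The second fact is needed only in Section~\ref{apps}. Let $\varphi:\Omega\to\D$ belong to $\clm_1(\clh(K))$, let $\mu\in\D$, and put $\tilde\varphi=(\varphi-\mu)/(1-\bar\mu\varphi)$. Then
\begin{equation}\label{mobius}
K^{\tilde\varphi}(x,y)=\delta(x)K^\varphi(x,y)\overline{\delta(y)},\qquad\delta=\frac{\sqrt{1-|\mu|^2}}{1-\bar\mu\varphi}.
\end{equation}
Rescaling a kernel by a nowhere vanishing function changes neither the positivity of its Pick matrices nor its contractive multipliers. So $K^{\tilde\varphi}$ is a kernel, and it is CNP exactly when $K^\varphi$ is.

\section{Characterization: division with remainder}\label{char}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\clg=\cle\oplus\C$, $h=\begin{bmatrix}f&\varphi\end{bmatrix}$ and $L=1-1/K^\varphi$. The kernel $K^\varphi$ is non-vanishing and normalized at $\sfw$, so (i) says that $L\succeq0$. The equations in (ii) say that $h(x)=g(x)\Psi(\varphi(x))$. By the hypothesis on $K$,
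\begin{equation}\label{L}
\big(1-\varphi(x)\overline{\varphi(y)}\big)L(x,y)=g(x)g(y)^*-h(x)h(y)^*.
\end{equation}

\smallskip
(i)$\Rightarrow$(ii). By \eqref{L}, one kernel $R$ can be written as a sum in two ways:
\[
R(x,y):=h(x)h(y)^*+L(x,y)=g(x)g(y)^*+\varphi(x)L(x,y)\overline{\varphi(y)}.
\]
Apply Lemma~\ref{sum} to the first sum. As $J^*$ is a contraction, we get $he+q\in\clh(R)$ and
\begin{equation}\label{add}
\|he+q\|_R^2\le\|e\|^2+\|q\|_L^2\qquad(e\in\clg,\ q\in\clh(L)).
\end{equation}
Apply it to the second sum, and write $JF=(AF,BF)\in\clf\oplus\clh(L)$. Since $J^*J=I$, each $F\in\clh(R)$ is divided by $\varphi$ with quotient $BF$ and remainder $g\,AF$:
\begin{equation}\label{div}
F=g\,AF+\varphi\,BF,\qquad\|F\|_R^2=\|AF\|^2+\|BF\|_L^2.
\end{equation}
In particular $\|BF\|_R\le\|BF\|_L\le\|F\|_R$, so $B$ acts as a contraction on $\clh(R)$. For $z\in\D$ and $e\in\clg$, define
\[
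F=\sum_{j\ge0}z^jB^j(he)\in\clh(R),\qquad\Psi(z)e=AF.
\]
The coefficients $e\mapsto AB^j(he)$ are contractions, so $\Psi:\D\to\clb(\clg,\clf)$ is holomorphic. The series and \eqref{div} give
\begin{equation}\label{key}
g\,\Psi(z)e+\varphi\,BF=F=he+z\,BF.
\end{equation}
Take $z=\varphi(x)$ and evaluate \eqref{key} at $x$. The quotients cancel, leaving $g(x)\Psi(\varphi(x))e=h(x)e$. Next take norms in \eqref{key}, for any $z\in\D$, using \eqref{div} on the left and \eqref{add} on the right:
\[
\|\Psi(z)e\|^2+\|BF\|_L^2=\|F\|_R^2\le\|e\|^2+\|BF\|_L^2.
\]
The quotients cancel again, leaving $\|\Psi(z)\|\le1$.

\smallskip
(ii)$\Rightarrow$(i). This is the usual argument for the positivity of a Pick matrix. Norms in the vector-valued Hardy spaces are suprema of integral means, so multiplication by $\Psi$ is a contraction $M:H^2(\D,\clg)\to H^2(\D,\clf)$. With $s_x=\cls_1(\cdot,\varphi(x))$, the reproducing property gives
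\[
M^*\big(s_xg(x)^*\big)=s_x\Psi(\varphi(x))^*g(x)^*=s_xh(x)^*.
\]
Therefore \eqref{L} reads $L(x,y)=\langle(I-MM^*)s_yg(y)^*,\,s_xg(x)^*\rangle$, and $L\succeq0$.
\end{proof}

When $K$ itself is CNP we may take $\cle=\{0\}$, and (ii) becomes the single equation $\varphi(x)=g(x)\Psi(\varphi(x))$. In the classical case the division is explicit.

\begin{Example}
Let $K=\cls_1$, $g(z)=z$ and $h=\varphi$, which is the setting of Chu's theorem. Suppose that $\varphi\not\equiv0$ and $L\succeq0$. The functions in $\clh(L)$ are holomorphic and vanish at $0$, so \eqref{div} forces
\[
AF=F'(0),\qquad (BF)(z)=\frac{F(z)-F'(0)z}{\varphi(z)}.
\]
For $\varphi(z)=az/(1-bz)$ with $a\ne0$ and $|a|+|b|\le1$, we find $B\varphi=bz$ and $B^2\varphi=0$. The series stops after two terms and returns $\Psi(z)=a+bz$, the function used for this example in \cite{ADP}.
\end{Example}

\begin{Remark}
The passage from $L\succeq0$ to (ii) contains Pick's theorem, so some construction of an interpolating function cannot be avoided. Indeed, let $z_1,\dots,z_N\in\D\setminus\{0\}$ be distinct, and suppose that the matrix $P_{ij}=(1-\lambda_i\overline{\lambda_j})/(1-z_i\overline{z_j})$ is positive semi-definite. For $\varepsilon>0$ and $c=\sqrt{1+\varepsilon^2}$, define on $\Omega=\{0,z_1,\dots,z_N\}$
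\[
\varphi(z)=z,\qquad g(z)=cz,\qquad f(0)=0,\qquad f(z_j)=\varepsilon z_j\lambda_j.
\]
The solution of \eqref{L} has $L(\cdot,0)=0$ and $L(z_i,z_j)=\varepsilon^2z_i\overline{z_j}P_{ij}$, so $L\succeq0$. For small $\varepsilon$ we have $|L|<1$, and the theorem applies to $K=\cls_1/(1-L)$. It gives $\psi_1(z_j)=\varepsilon\lambda_j/c$ and $\psi_2(z_j)=1/c$. By the Cauchy--Schwarz inequality, $\varepsilon|\psi_1|+|\psi_2|\le c$. Hence $\varepsilon\psi_1/(c-\psi_2)$ lies in $H_1^\infty(\D)$, and it sends $z_j$ to $\lambda_j$.
\end{Remark}

\section{Two applications of Schwarz's lemma}\label{apps}

For a function $u$ with values in $\D$, let $K_u(x,y)=1/(1-u(x)\overline{u(y)})$. We write $\|\z\|_\infty=\max_i|z_i|$. Both applications come from the following inequality.

\begin{Lemma}\label{schwarz}
Let $k$ be a non-vanishing kernel on $\D^n$, holomorphic in its first argument and normalized at $0$. Let $X$ be a set and $\pi:X\to\D^n$ a map with open range such that $\pi(\sfw)=0$ for some $\sfw\in X$. Put $K(x,y)=k(\pi(x),\pi(y))$. Suppose that $\varphi:X\to\D$ belongs to $\clm_1(\clh(K))$, that $\varphi(\sfw)=0$, and that $K^\varphi$ is CNP. Then $\varphi=\Phi\circ\pi$ for a holomorphic $\Phi:\D^n\to\D$, and
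\begin{equation}\label{ineq}
\frac1{k(\z,\z)}\ge\big(1-|\Phi(\z)|^2\big)\big(1-\|\z\|_\infty^2\big)\ge\big(1-\|\z\|_\infty^2\big)^2\qquad(\z\in\pi(X)).
\end{equation}
\end{Lemma}

\begin{proof}
By the identity theorem, the functions $k(\cdot,\pi(x))$ span a dense subspace of $\clh(k)$. They have the same inner products as the functions $K(\cdot,x)$, so $UF=F\circ\pi$ is a unitary from $\clh(k)$ onto $\clh(K)$.

Let $q\in\clm_1(\clh(K))$ vanish at $\sfw$. Since $1=K(\cdot,\sfw)\in\clh(K)$, we have $q\in\clh(K)$, so $q=Q\circ\pi$ with $Q\in\clh(k)$. For $F\in\clh(k)$, the holomorphic functions $QF$ and $U^{-1}(q\,UF)$ agree on $\pi(X)$, hence on $\D^n$. Thus $Q\in\clm_1(\clh(k))$, and $|Q|\le1$. Schwarz's lemma on the discs through the origin now gives
\begin{equation}\label{Q}
|Q(\z)|\le\|\z\|_\infty\qquad(\z\in\D^n).
\end{equation}
The choice $q=\varphi$ yields $\Phi$ and the second inequality in \eqref{ineq}.

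For the first, let $L=1-1/K^\varphi\succeq0$. Since $1/K(x,x)=(1-|\varphi(x)|^2)(1-L(x,x))$, it suffices to show that $L(x,x)\le\|\pi(x)\|_\infty^2$. We may assume that $L(x,x)>0$. Then $q=L(\cdot,x)/\sqrt{L(x,x)}$ is a unit vector of $\clh(L)$ which vanishes at $\sfw$. Write $q\bar q$ for the function $(s,t)\mapsto q(s)\overline{q(t)}$. Then $L-q\bar q$ is the kernel of $\clh(L)\ominus\C q$, and by the Schur product theorem
\[
(1-q\bar q)K=K_\varphi+(L-q\bar q)K\succeq0.
\]
So $q\in\clm_1(\clh(K))$, and \eqref{Q} gives $L(x,x)=|q(x)|^2\le\|\pi(x)\|_\infty^2$.
\end{proof}

From now on $\Omega$ is a domain in $\C^d$. A non-constant holomorphic function on $\Omega$ has open range.

\subsection*{Tensor product of CNP kernels}

\begin{Theorem}\label{tensor}
Let $n\ge2$, and let $u_1,\dots,u_n:\Omega\to\D$ be non-constant holomorphic functions with $u_i(\sfw_i)=0$. Put $K(x,y)=\prod_iK_{u_i}(x_i,y_i)$ on $\Omega^n$, and let $\varphi:\Omega^n\to\D$ in $\clm_1(\clh(K))$ vanish at $(\sfw_1,\dots,\sfw_n)$. Then $K^\varphi$ is CNP if and only if $n=2$ and $\varphi(x)=\lambda u_i(x_i)$ for some $\lambda\in\T$ and $i\in\{1,2\}$.
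\end{Theorem}

\begin{proof}
If $n=2$ and $\varphi(x)=\lambda u_1(x_1)$, then $1-1/K^\varphi(x,y)=u_2(x_2)\overline{u_2(y_2)}$ is a kernel. The case $i=2$ is symmetric.

Conversely, apply Lemma~\ref{schwarz} with $k=\cls_n$ and $\pi(x)=(u_1(x_1),\dots,u_n(x_n))$. Choose $r\in(0,1)$ so small that $r\T^n$ lies in the range of $\pi$. For $\zeta\in\T^n$, inequality \eqref{ineq} becomes
\[
(1-r^2)^n\ge\big(1-|\Phi(r\zeta)|^2\big)(1-r^2)\ge(1-r^2)^2.
\]
Hence $n=2$ and $|\Phi(r\zeta)|=r$. By the equality case of Schwarz's lemma, $t\mapsto\Phi(t\zeta)$ is a rotation of $\D$. If $\ell(\z)=c_1z_1+c_2z_2$ is the linear part of $\Phi$, this means that
\[
\Phi(t\zeta)=\ell(t\zeta)\quad\text{and}\quad|c_1\zeta_1+c_2\zeta_2|=1\qquad(t\in\D,\ \zeta\in\T^2).
\]
Thus $\Phi-\ell$ vanishes on $r\T^2$, and $\Phi=\ell$ by Cauchy's formula for the Taylor coefficients. The second identity gives $|c_1|+|c_2|=\big||c_1|-|c_2|\big|=1$, so one coefficient is zero and the other is unimodular.
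\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
The function $\varphi$ is a contractive multiplier of $H^2(\D^n)$. By \eqref{mobius} we may assume that $\varphi(0)=0$. Now apply Theorem~\ref{tensor} with $\Omega=\D$ and $u_i(z)=z$.
\end{proof}

\subsection*{Schur product of CNP kernels}

\begin{Theorem}\label{schur}
Let $p\ge2$ be real, and let $u:\Omega\to\D$ be non-constant and holomorphic with $u(\sfw)=0$. Put $K(x,y)=(1-u(x)\overline{u(y)})^{-p}$, and let $\varphi:\Omega\to\D$ in $\clm_1(\clh(K))$ vanish at $\sfw$. Then $K^\varphi$ is CNP if and only if $p=2$ and $\varphi=\lambda u$ for some $\lambda\in\T$.
\end{Theorem}

\begin{proof}
If $p=2$ and $\varphi=\lambda u$, then $K^\varphi=K_u$ is CNP. Conversely, apply Lemma~\ref{schwarz} with $k(z,w)=(1-z\bar w)^{-p}$ and $\pi=u$. For small $r>0$ it gives
\[
(1-r^2)^p\ge\big(1-|\Phi(r)|^2\big)(1-r^2)\ge(1-r^2)^2.
\]
Hence $p=2$ and $|\Phi(r)|=r$, so $\Phi$ is a rotation by Schwarz's lemma.
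\end{proof}

Taking $u(z)=z$ and $p=2+\alpha$, and using \eqref{mobius}, we obtain the classification for the weighted Bergman kernels $B_\alpha(z,w)=(1-z\bar w)^{-2-\alpha}$.

\begin{Corollary}
Let $\alpha\ge0$ and let $\varphi:\D\to\D$ be holomorphic. Then $\clh(B_\alpha^\varphi)$ is a CNP space if and only if $\alpha=0$ and $\varphi$ is an automorphism of $\D$.
\end{Corollary}

\end{document}
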